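\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lma]{Remark}

\newtheorem{dfnIntro}{Definition}
\renewcommand{\thednfIntroDummy}{}
\renewcommand{\thedfnIntro}{\Alph{dfnIntro}}
\theoremstyle{plain}
\newtheorem{thmIntro}[dfnIntro]{Theorem}
\newtheorem{lmaIntro}[dfnIntro]{Lemma}

\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\linSpan}{span}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\CO}{CO}

\title[Commutative zero-product balanced algebras]{Commutative zero-product balanced algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gardella and Thiel proved that the reduced, zero-product balanced, commutative algebras over a field are exactly the commutative algebras generated by idempotents.
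We give a short proof.
If $a^2\otimes a-a\otimes a^2$ is a sum of $n$ tensors $u\otimes v$ with $uv=0$, then an induction on~$n$ shows that a product of $2^n$ elements of the form $a^2-\lambda a$ vanishes, and Lagrange interpolation then produces the idempotents.

We also show that reducedness is automatic in the unital case.
Hence every unital, commutative, zero-product determined algebra over a field is generated by idempotents.
\end{abstract}

\maketitle

\section{Introduction}

An idempotent $e$ in an algebra gives rise to many zero-products, namely $ae\cdot(c-ec)=0$ for all $a$ and $c$.
Conversely, one can ask whether an algebra with sufficiently many zero-products has to contain many idempotents.
One way to make `sufficiently many' precise is the notion of a \emph{zero-product determined} algebra from \cite{BGO09}, which is the subject of the monograph \cite{Bre21}.
We work with the following weaker notion, which is equivalent to it for unital algebras.

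\begin{dfnIntro}[{\cite[Definition~2.6]{GT23}}]
For an algebra $A$ over a field $K$, put
\[
Z_2(A):=\linSpan_K\{u\otimes v\in A\otimes_K A : uv=0\}.
\]
The algebra is \emph{zero-product balanced} if $Z_2(A)$ contains $ab\otimes c-a\otimes bc$ for all $a,b,c\in A$.
\end{dfnIntro}

Bre\v{s}ar proved that unital algebras generated by idempotents are zero-product determined \cite[Theorem~4.1]{Bre12}, and that the converse holds in finite dimensions \cite[Theorem~3.7]{Bre16}.
The main result of Gardella and Thiel, \cite[Theorem~7.3]{GT23}, gives a converse for reduced, commutative algebras of any dimension, with or without unit.
Our purpose is to give a simpler proof of this result.

\begin{thmIntro}[Gardella--Thiel; see \ref{thm:Main} and \ref{thm:Boolean}]
\label{thm:Intro}
For a commutative algebra $A$ over a field $K$, the following are equivalent:
\begin{enumerate}
\item $A$ is reduced and zero-product balanced;
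\item $A$ is generated by idempotents;
\item $A$ is isomorphic to the algebra $C_c(X,K_d)$ of compactly supported, locally constant functions $X\to K$, for some Boolean space $X$.
\end{enumerate}
The space in~\textup{(3)} is then unique up to homeomorphism: it is the Stone space of the Boolean ring of idempotents of $A$.
\end{thmIntro}

The substance of the theorem is that (1) implies (2).
The proof in \cite{GT23}, which is the only earlier one known to us, has the following steps.
Balancedness passes to quotients (Proposition~2.15 there), and a nonzero balanced algebra without zero divisors is isomorphic to $K$ (Proposition~6.2).
Hence all prime quotients of~$A$ are isomorphic to $K$ (Lemma~7.1), and $A$ embeds into a product of copies of $K$.
Next, a subalgebra of $\prod_{\mathbb{N}}K$ containing a sequence with pairwise distinct terms is not balanced (Proposition~7.2, modelled on \cite[Example~2.24]{Bre21}); this is shown by extracting a suitable infinite set of coordinates and then arguing by linear independence.
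Thus each element of $A$ takes finitely many values, and interpolation applies.

We replace everything before the interpolation by one statement about a single element.

\begin{lmaIntro}[\ref{lma:Split}]
\label{lma:Intro}
Let $a$ be an element of a commutative $K$-algebra.
If $a^2\otimes a-a\otimes a^2$ is a sum of $n$ tensors $u\otimes v$ with $uv=0$, then $\prod_{i=1}^{2^n}(a^2-\lambda_i a)=0$ for suitable $\lambda_i\in K$.
\end{lmaIntro}

To prove this, one removes a summand $u\otimes v$ in two ways, by working modulo~$u$ and modulo~$v$, and multiplies the two resulting relations.
The argument needs no prime ideals, no representation by functions and no infinite combinatorics.
It also bounds the number of idempotents needed to write $a$, and it applies to nonreduced algebras; see Corollary~\ref{cor:Spanned}.

Several ingredients are not new.
The tensor $a^2\otimes a-a\otimes a^2$ and the interpolation step appear in the proofs of \cite[Proposition~7.2 and Theorem~7.3]{GT23}.
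Splitting a zero-product into the cases $u=0$ and $v=0$ is a familiar substitute for prime ideals in constructive algebra; compare the closed covering principles in \cite{LQ15}.
The remaining implications of Theorem~\ref{thm:Intro} are routine, and we include them with essentially their known proofs.
What we contribute to the theorem is Lemma~\ref{lma:Intro} and its proof.

\smallskip

The last section, which is not needed for Theorem~\ref{thm:Intro}, concerns nilpotent elements.
No unital, zero-product determined algebra is known that fails to be generated by idempotents; see \cite[p.~54]{Bre21} and the recent discussion in \cite{JX26}.
The following supplement, which we have not found in the literature, rules out commutative examples.

\begin{thmIntro}[\ref{thm:Unital}]
A unital, commutative algebra over a field is zero-product balanced if and only if it is generated by idempotents.
\end{thmIntro}

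\subsection*{Conventions}

The letter $K$ always denotes a field, and tensor products are taken over~$K$.
Algebras are associative and need not have a unit.
An algebra is \emph{reduced} if $0$ is its only nilpotent element.
Polynomials in elements of $A$ are evaluated in the unitization $\widetilde{A}=K\oplus A$; if the constant term is zero, then the value lies in $A$.
Results from \cite{GT23} are numbered as in the arXiv version, and none of them is used in our proofs.

\section{Polynomial relations from zero-products}
\label{sec:Split}

In this section we prove the lemma on which the paper rests.
It turns a single relation in $A\otimes A$ into a polynomial equation all of whose roots lie in $K$.

\begin{lma}
\label{lma:Split}
Let $A$ be a commutative $K$-algebra, let $a\in A$, and let $n\geq 0$.
Assume that
\[
a^2\otimes a-a\otimes a^2=\sum_{j=1}^n u_j\otimes v_j
\]
for elements $u_j,v_j\in A$ with $u_jv_j=0$.
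Then there are $\lambda_1,\ldots,\lambda_{2^n}\in K$ such that
\[
\prod_{i=1}^{2^n}(a^2-\lambda_i a)=0.
\]
\end{lma}
\begin{proof}
We use induction on $n$, for all $A$ and $a$ simultaneously.
If $n=0$, then $a^2\otimes a=a\otimes a^2$, so $a$ and $a^2$ are linearly dependent.
Hence $a^2=\lambda_1a$ for some $\lambda_1\in K$.

Let $n\geq 1$, and let $I$ and $J$ be the ideals generated by $u_n$ and by $v_n$, respectively.
Since $A$ is commutative and $u_nv_n=0$, we have $IJ=\{0\}$.
In both $A/I$ and $A/J$ the last summand disappears, so the image of $a$ satisfies the hypothesis with $n-1$ summands.
By induction, some product of $2^{n-1}$ factors of the form $a^2-\lambda a$ lies in~$I$, and another such product lies in $J$.
The product of these two is zero.
\end{proof}

\begin{rmk}
A reader who prefers prime ideals, and does not need the bound~$2^n$, can argue as follows.
If no product of elements $a^2-\lambda a$ vanishes, then by Krull's lemma some prime ideal $P$ of $\widetilde{A}$ contains none of these elements.
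But $P$ contains $u_j$ or $v_j$ for each $j$, so $a^2\otimes a-a\otimes a^2$ vanishes in $(\widetilde{A}/P)\otimes(\widetilde{A}/P)$.
The case $n=0$ now gives $a^2-\lambda a\in P$ for some $\lambda\in K$, a contradiction.
\end{rmk}

\section{Reduced, commutative algebras}
\label{sec:Reduced}

In this section we prove Theorem~\ref{thm:Intro}.
The equivalence of (1) and (2) is Theorem~\ref{thm:Main}, and the translation into Boolean spaces is Theorem~\ref{thm:Boolean}.

\smallskip

We begin with two standard facts about a commutative algebra $A$.
First, products of idempotents are idempotent, so $A$ is generated by idempotents if and only if it is spanned by them.
Second, given idempotents $e_1,\ldots,e_n\in A$, consider the nonzero elements among
\[
\prod_{j\in S}e_j\prod_{j\notin S}(1-e_j)\in A,
\qquad \emptyset\neq S\subseteq\{1,\ldots,n\}.
\]
They are pairwise orthogonal idempotents, and $e_j$ is the sum of those with $j\in S$.
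We call them the \emph{atoms} of $e_1,\ldots,e_n$.

\begin{thm}
\label{thm:Main}
For a commutative $K$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is reduced and zero-product balanced;
\item $A$ is generated by idempotents.
\end{enumerate}
\end{thm}
\begin{proof}
Assume~(1), and let $a\in A$.
Since $a^2\otimes a-a\otimes a^2\in Z_2(A)$, Lemma~\ref{lma:Split} gives a polynomial $f=\prod_i(t^2-\lambda_it)\in K[t]$ with $f(a)=0$.
Let $\Lambda\subseteq K$ be its set of roots, which contains $0$, and put $p:=\prod_{\lambda\in\Lambda}(t-\lambda)$.
As $f$ divides a power of~$p$, the element $p(a)\in A$ is nilpotent, and thus zero.
For $\lambda\in\Lambda\setminus\{0\}$, put
\[
p_\lambda:=\prod_{\mu\in\Lambda\setminus\{\lambda\}}\frac{t-\mu}{\lambda-\mu}.
\]
Then $p_\lambda(0)=0$, so $p_\lambda(a)\in A$.
The polynomials $p_\lambda^2-p_\lambda$ and $t-\sum_{\lambda\neq 0}\lambda p_\lambda$ vanish on $\Lambda$, and are therefore multiples of $p$.
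Hence each $p_\lambda(a)$ is idempotent and $a=\sum_{\lambda\neq0}\lambda p_\lambda(a)$.
This proves~(2).

Conversely, assume~(2).
If $a,c\in A$ and $e\in A$ is idempotent, then
\[
ae\otimes c-a\otimes ec
= ae\otimes(c-ec)-(a-ae)\otimes ec\in Z_2(A);
\]
compare \cite[Lemma~3.5]{GT23}.
Since $ab\otimes c-a\otimes bc$ is linear in $b$, and idempotents span~$A$, the algebra is zero-product balanced.
Passing to atoms, we can write any $a\in A$ as $\sum_k\mu_kf_k$ with $\mu_k\in K$ and pairwise orthogonal, nonzero idempotents $f_k$.
If $a^r=0$, then $\mu_k^rf_k=a^rf_k=0$ for every $k$, and so $a=0$.
Thus $A$ is reduced.
\end{proof}

For the remaining part of Theorem~\ref{thm:Intro} we use Stone duality, as is done in \cite{GT23}.
By a \emph{Boolean space} we mean a locally compact Hausdorff space $X$ whose compact open subsets form a basis.
These subsets form a Boolean ring $\CO(X)$ under symmetric difference and intersection.
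The \emph{Stone space} $X_B$ of a possibly nonunital Boolean ring~$B$ consists of the nonzero ring homomorphisms $B\to\mathbb{Z}/2\mathbb{Z}$, with the topology of pointwise convergence.
Stone's theorem \cite{Sto37} says:
\begin{enumerate}
\item[(S1)]
For every Boolean ring $B$, the space $X_B$ is Boolean, and the assignment $e\mapsto U_e:=\{x\in X_B:x(e)=1\}$ is a ring isomorphism $B\to\CO(X_B)$.
\item[(S2)]
Every Boolean space $X$ is homeomorphic to $X_{\CO(X)}$.
\end{enumerate}

The idempotents of a commutative algebra $A$ form a Boolean ring $\Idem(A)$, with the multiplication of $A$ and the addition $(e,f)\mapsto e+f-2ef$.
For unital algebras, the equivalence in the next result also follows from \cite[Theorem~2.7]{BMMO15}.

\begin{thm}
\label{thm:Boolean}
A commutative $K$-algebra $A$ is generated by idempotents if and only if $A\cong C_c(X,K_d)$ for a Boolean space $X$.
Any such $X$ is homeomorphic to~$X_{\Idem(A)}$.
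\end{thm}
\begin{proof}
Let $X$ be a Boolean space.
A function in $C_c(X,K_d)$ takes finitely many values, and the preimage of each nonzero value is compact and open.
So $C_c(X,K_d)$ is spanned by the indicator functions of compact open sets, and these are exactly its idempotents.
Thus, if $A\cong C_c(X,K_d)$, then $A$ is generated by idempotents and $\Idem(A)\cong\CO(X)$.
By~(S2), we get $X\cong X_{\Idem(A)}$.

Conversely, assume that idempotents span $A$.
Put $X:=X_{\Idem(A)}$, and for $e\in\Idem(A)$ let $\chi_e\in C_c(X,K_d)$ be the indicator function of $U_e$.
By~(S1), the map $e\mapsto\chi_e$ preserves products and orthogonal sums, and $\chi_e\neq0$ for $e\neq0$.
Given idempotents $e_1,\ldots,e_n$ with atoms $f_1,\ldots,f_m$, and given $\lambda_1,\ldots,\lambda_n\in K$, we therefore have
\[
\sum_j\lambda_je_j=\sum_k\mu_kf_k
\quad\text{and}\quad
\sum_j\lambda_j\chi_{e_j}=\sum_k\mu_k\chi_{f_k}
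\]
with the same coefficients $\mu_k$.
Each of these two elements is zero exactly when all $\mu_k$ are zero.
Hence $e\mapsto\chi_e$ extends to an injective linear map $A\to C_c(X,K_d)$.
It is multiplicative since $\chi_{ef}=\chi_e\chi_f$, and it is surjective by~(S1) and the first paragraph.
\end{proof}

\section{Nilpotent elements}
\label{sec:Nilpotent}

In this section we drop the assumption of reducedness.
We first recover the decomposition from \cite[Corollary~7.5(2)]{GT23} directly from Lemma~\ref{lma:Split}, without passing to the quotient by the nilradical.
We then show that the nilpotent part is absent when there is a unit.

\begin{cor}
\label{cor:Spanned}
In the situation of Lemma~\ref{lma:Split}, the element $a$ is the sum of a nilpotent element and a linear combination of at most $2^n$ pairwise orthogonal idempotents of~$A$.
In particular, every commutative, zero-product balanced $K$-algebra is spanned by its idempotent and nilpotent elements.
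\end{cor}
\begin{proof}
Write the polynomial $f=\prod_{i=1}^{2^n}(t^2-\lambda_it)$ given by Lemma~\ref{lma:Split} in the form $\prod_{\lambda\in\Lambda}(t-\lambda)^{m_\lambda}$, where $\Lambda$ is its set of roots.
This set contains $0$ and at most $2^n$ other elements.
For $\lambda\in\Lambda\setminus\{0\}$, the Chinese remainder theorem provides $q_\lambda\in K[t]$ that is congruent to $1$ modulo $(t-\lambda)^{m_\lambda}$, and to $0$ modulo $(t-\mu)^{m_\mu}$ for every other $\mu\in\Lambda$.
Since $q_\lambda(0)=0$ and $f(a)=0$, the elements $q_\lambda(a)$ are pairwise orthogonal idempotents in $A$.
The polynomial $t-\sum_{\lambda\neq0}\lambda q_\lambda$ vanishes on $\Lambda$, so $f$ divides one of its powers.
Hence $a-\sum_{\lambda\neq0}\lambda q_\lambda(a)$ is nilpotent.
\end{proof}

For finite-dimensional algebras, the next result is a special case of \cite[Theorem~3.7]{Bre16}.

\begin{thm}
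\label{thm:Unital}
Every unital, commutative, zero-product balanced $K$-algebra is reduced.
Consequently, a unital, commutative $K$-algebra is zero-product balanced if and only if it is generated by idempotents.
\end{thm}
\begin{proof}
Let $A$ be unital, commutative and zero-product balanced, and suppose that $a\in A$ is nonzero and nilpotent.
Choose a maximal ideal $M$ containing the annihilator of $a$.
Being nilpotent, $a$ lies in $M$.
Choose a linear functional $\varphi\colon A\to K$ with $\varphi(M)=\{0\}$ and $\varphi(1)=1$.
By balancedness, we can write
\[
a\otimes1-1\otimes a=\sum_{j=1}^n u_j\otimes v_j
\]
with $u_jv_j=0$.
Put $S:=\{j:v_j\notin M\}$.
Applying $\id\otimes\varphi$, we obtain
\[
a=\sum_{j\in S}\varphi(v_j)u_j.
\]
Therefore $s:=\prod_{j\in S}v_j$ annihilates $a$, and so $s\in M$.
This is impossible, since $M$ is prime and contains none of the factors of $s$.
Thus $A$ is reduced, and the second statement follows from Theorem~\ref{thm:Main}.
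\end{proof}

\begin{rmk}
The unit cannot be omitted.
A nonzero vector space with the zero multiplication is zero-product balanced, but has no nonzero idempotent.
\end{rmk}

\end{document}
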